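\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sg}{s_{\mathrm g}}
\newcommand{\cg}{c_{\mathrm g}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the limiting current distribution\\
for the Arndt--Heinzel--Rittenberg model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, de Gier, Hiki, Sasamoto and Usui proved that a joint current
distribution of the two-species Arndt--Heinzel--Rittenberg exclusion process
converges to the product of a GUE Tracy--Widom and a Gaussian distribution
function. We give a short, self-contained proof. A residue identity replaces
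all the integration variables of one species by a single variable. The two
species are then coupled through one rational factor, which tends to one in
the scaling limit.
\end{abstract}

\section{Introduction and main results}

The current of the totally asymmetric simple exclusion process (TASEP) started
from a step has fluctuations of order $t^{1/3}$, governed by the GUE
Tracy--Widom law \cite{J,TW94}. For systems with several conserved quantities,
nonlinear fluctuating hydrodynamics predicts that normal modes with different
speeds decouple at late times \cite{FSS,Sp}. Results of this kind are known for
exclusion processes with priority classes, whose height functions are those of
coupled single species processes \cite{ACH,FG}.

For the Arndt--Heinzel--Rittenberg (AHR) model \cite{AHR}, a product limit law
was announced in \cite{CGHS} and proved by Chen, de Gier, Hiki, Sasamoto and
Usui \cite{CGHSU}. Theirs is the only proof we know of. With $n$ particles of
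the first species, it leads to a Fredholm determinant whose kernel depends on
$n-1$ further integration variables. The main work is to remove this
dependence. It is reduced to a rank one perturbation under the integral sign,
the resulting remainder is estimated, and a second Fredholm determinant is
analysed to obtain the Gaussian factor.

Here we avoid these steps by carrying out the integration over the first
species exactly, up to one contour integral. We also shorten the derivation of
the starting formula and the saddle point analysis. The proof begins from the
jump rates and assumes no result of \cite{CGHSU}. Its tools are the residue
theorem, the Vandermonde and Cauchy--Binet identities, Hadamard's inequality
and dominated convergence.

\subsection{The Arndt--Heinzel--Rittenberg model}

Each site of $\mathbb Z$ holds a plus particle, a minus particle or nothing.
Neighbouring sites exchange their contents according to
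\[
(+,0)\to(0,+)\ \text{ at rate }\beta,\qquad
(0,-)\to(-,0)\ \text{ at rate }\alpha,\qquad
(+,-)\to(-,+)\ \text{ at rate }1,
\]
where $\alpha,\beta>0$ and $\alpha+\beta=1$. Fix $\rho\in(0,1)$ and put
\[
b=1-\rho,\qquad a=b/2 .
\]
In the \emph{step-Bernoulli initial condition}, $m$ minus particles occupy the
sites $0,\dots,m-1$, and $n$ plus particles occupy the $n$ rightmost points of
a Bernoulli sample of density $\rho$ of the negative integers. Let $N_\pm(t)$
count the particles of each species that have crossed the bond $(-1,0)$ by
time $t$. The joint current distribution is
\[
P_{n,m}(t)=\mathbb P_{n,m}[N_+(t)=n,\ N_-(t)=m].
\]

\subsection{Multiple integral formula}

Closed contours are positively oriented. We write
\[
\dd^nz=\prod_{i=1}^n\frac{\dd z_i}{2\pi\ii},\qquad
\Delta(z)=\prod_{i<k}(z_k-z_i),\qquad
\Lambda=\beta\sum_{i=1}^n(z_i-1)+\alpha\sum_{j=1}^m(w_j-1).
\]

\begin{theorem}[\cite{CGHSU}]\label{th:exact}
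With the contours $|z_i|=2$ and $|w_j|=2/\alpha$,
\begin{equation}\label{eq:exact}
P_{n,m}(t)=\frac{\rho^n}{n!}\oint\dd^nz\,\dd^mw\,
\frac{\e^{t\Lambda}\,\Delta(z)\Delta(-z)\Delta(w)}
     {\prod_{i,j}(\beta z_i+\alpha w_j)}
\prod_{i=1}^n\frac{z_i^{m-n+1}}{(z_i-b)(z_i-1)^n}
\prod_{j=1}^m\frac{w_j^{n-m}}{(w_j-1)^j}.
\end{equation}
\end{theorem}

Up to inverting the variables and symmetrising, this is
\cite[Theorem 1.1]{CGHSU}. We derive it from the backward equation, without
computing the transition probability.

\subsection{Reduction to a single integral}

Fredholm determinants are understood as series. For a kernel $K$ on an
oriented contour $\gamma$,
\[
\det(1+K)_\gamma=\sum_{k\ge0}\frac1{k!}\int_{\gamma^k}\dd^kv\,
\det[K(v_i,v_j)]_{i,j=1}^k ,
\]
and similarly on a real interval with Lebesgue measure. The identity
$\det(1+AB)=\det(1+BA)$ holds term by term by the Cauchy--Binet formula,
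whenever the integrals converge absolutely.

Both factors of the limit law will come from the function
\begin{equation}\label{eq:Phi}
\Phi(w)=\frac{\e^{tw/2}(1-w)^m}{w^{m-n}(1+w)^n}.
\end{equation}
Let $\gamma$ be the circle $|v-1|=1/4$, and let $\Gamma$ be a simple closed
contour around $[-1,0]$ in the half-plane $\re w<1/2$. For $\re u>0$ set
$Q(u)=\det(1+K_u)_\gamma$, where
\begin{equation}\label{eq:K}
K_u(v,v')=\oint_\Gamma\frac{\dd w}{2\pi\ii}\,
\frac{\Phi(w)}{\Phi(v)}\,\frac{X_u(w,v)}{(w-v)(w-v')},
\qquad
X_u(w,v)=\frac{(w+u)(v+b)}{(w+b)(v+u)} .
\end{equation}

\begin{prop}\label{prop:single}
For $\alpha=\beta=\frac12$ and $m\ge n$,
\begin{equation}\label{eq:single}
P_{n,m}(t)=\oint_{|u-1|=1-a}\frac{\dd u}{2\pi\ii}\,
\frac{b}{u(u-b)}\,\frac{\Phi(-u)}{\Phi(-b)}\,Q(u).
\end{equation}
\end{prop}

This is the central step. The kernel depends on $u$ only through $X_u$, which
does not involve $n$, $m$ or $t$ and equals $1$ at $w=v$. At late times $w$ and
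$v$ concentrate at the same point, so $Q(u)$ becomes constant and leaves the
integral.

\subsection{Limiting distribution}

Let $F_G$ be the standard Gaussian distribution function. The GUE
Tracy--Widom distribution function \cite{TW94} is
\[
F_2(s)=\det(1-K_{\Ai})_{L^2(s,\infty)},\qquad
K_{\Ai}(x,x')=\int_0^\infty\Ai(x+y)\Ai(x'+y)\,\dd y,
\]
where $\Ai(x)=\frac1{2\pi\ii}\int\e^{V^3/3-xV}\dd V$ along a path from
$\infty\e^{-\pi\ii/3}$ to $\infty\e^{\pi\ii/3}$. For fixed
$s_2,\sg\in\mathbb R$ we take integers
\begin{equation}\label{eq:scale}
\begin{aligned}
n&=j_+t-\frac{2\rho\,c_2s_2t^{1/3}+(3-\rho)\cg\sg t^{1/2}}{12(1-\rho)}+O(1),\\
m&=j_-t-\frac{2(2-\rho)c_2s_2t^{1/3}+(1+\rho)\cg\sg t^{1/2}}{12(1-\rho)}+O(1),
\end{aligned}
\end{equation}
with the constants of \cite{CGHSU},
\begin{align*}
j_+&=\tfrac1{16}\rho(3-\rho)^2, &
c_2&=(3/32)^{1/3}(1-\rho)(3-\rho)^{2/3}(1+\rho)^{2/3},\\
j_-&=\tfrac1{16}(1+\rho)^2(2-\rho), &
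\cg&=3\cdot2^{-1/2}(1-\rho)^{3/2}\sqrt{\rho(2-\rho)} .
\end{align*}

\begin{theorem}[\cite{CGHSU}]\label{th:main}
Let $\alpha=\beta=\frac12$, $\rho\in(0,1)$ and $s_2,\sg\in\mathbb R$. Under
the scaling \eqref{eq:scale},
\[
\lim_{t\to\infty}\mathbb P_{n,m}[N_+(t)=n,\ N_-(t)=m]=F_2(s_2)\,F_G(\sg).
\]
\end{theorem}

Several ingredients of our proof have appeared before. The plane waves and the
scattering factor of Section~\ref{se:cross} are those of \cite{CGHS,CGHSU},
which extend Sch\"utz's solution of TASEP \cite{S}. Nica, Quastel and Remenik
\cite{NQR} verified TASEP distribution functions through the backward
equation, and our check of the initial condition uses a residue argument of
the kind found in \cite{TW08}. Telescoping sums like that of
Section~\ref{se:joint} are familiar for TASEP, see \cite{NS}.
Lemma~\ref{lem:hole} is the one-hole case of the particle--hole involution for
discrete orthogonal polynomial ensembles \cite{B}. The closest formula to
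\eqref{eq:single} that we know is due to de Gier, Mead and Wheeler \cite{GMW},
who express a crossing probability for TASEP with two priority classes as one
integral of a determinant. Our passage from a Toeplitz to a Fredholm
determinant is a variant of the Geronimo--Case--Borodin--Okounkov identity
\cite{GC,BO}; see also \cite{LT}. In taking the limit of a kernel directly on
contours we follow \cite{TW09,BCF}.

Sections~\ref{se:cross} and \ref{se:joint} prove Theorem~\ref{th:exact}, and
Section~\ref{se:fred} proves Proposition~\ref{prop:single}.
Section~\ref{se:prep} reduces Theorem~\ref{th:main} to two limits, which are
established in Sections~\ref{se:I1} and \ref{se:I2}.

\section{Crossing probability}\label{se:cross}

Label each species from its leading particle, so that the plus particles are
at $x_1>\dots>x_n$ and the minus particles at $y_1<\dots<y_m$. The two species
may be interleaved in any way. Let
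\[
\mathcal C=\{(x,y):x_n\ge0,\ y_m\le-1\}
\]
be the set of configurations in which all particles have crossed. Define
\begin{equation}\label{eq:Psi}
\Psi_{x,y}=\prod_{i=1}^n\frac{z_i^{x_i+i-n}}{(z_i-1)^i}\,
\prod_{j=1}^m\frac{w_j^{-y_j-1+j-m}}{(w_j-1)^j}
\prod_{(i,j):\,x_i<y_j}\frac{z_iw_j}{\beta z_i+\alpha w_j},
\qquad
\langle f\rangle=\oint\dd^nz\,\dd^mw\,\Delta(z)\Delta(w)f,
\end{equation}
with the contours of Theorem~\ref{th:exact}. Note that $\langle f\rangle=0$ if
$f$ is symmetric in two of the $z_i$, or in two of the $w_j$.

\begin{prop}\label{prop:cross}
The process started from any configuration $(x,y)$ lies in $\mathcal C$ at
time $t$ with probability $\langle\e^{t\Lambda}\Psi_{x,y}\rangle$.
\end{prop}

\begin{proof}
Let $\mathcal L$ be the generator, acting on functions of $(x,y)$. We prove
\[
\text{(i)}\quad
\mathcal L\langle\Lambda^k\Psi\rangle=\langle\Lambda^{k+1}\Psi\rangle
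\quad(k\ge0),\qquad\qquad
\text{(ii)}\quad\langle\Psi\rangle=\mathbf 1_{\mathcal C}.
\]
The total jump rate is at most $n+m$, so $\mathcal L$ is a bounded operator on
bounded functions. The required probability is therefore
$\sum_k t^k\mathcal L^k\mathbf 1_{\mathcal C}/k!
=\langle\e^{t\Lambda}\Psi\rangle$.

\smallskip\noindent\textbf{(i) Backward equation.}
A hop into an empty site does not change the set of pairs with $x_i<y_j$. Its
contribution to $\mathcal L\Psi$ is thus $\beta(z_i-1)\Psi$ for plus particle
$i$, and $\alpha(w_j-1)\Psi$ for minus particle $j$. A swap of these two
particles multiplies $\Psi$ by $z_iw_j$ and deletes the factor of the pair
$(i,j)$. Since $\alpha+\beta=1$, it contributes
\[
(\beta z_i+\alpha w_j-1)\Psi=\beta(z_i-1)\Psi+\alpha(w_j-1)\Psi .
\]
So $\Lambda\Psi-\mathcal L\Psi$ consists of the terms of $\Lambda\Psi$ that
belong to particles blocked by their own species. If $x_{i-1}=x_i+1$, then
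$(z_i-1)\Psi$ is symmetric in $z_{i-1},z_i$. If $y_{j-1}=y_j-1$, then
$(w_j-1)\Psi$ is symmetric in $w_{j-1},w_j$. Multiplication by $\Lambda^k$
preserves these symmetries, and (i) follows.

\smallskip\noindent\textbf{(ii) Initial condition.}
For $(x,y)\in\mathcal C$ there are no pair factors, and the exponents of $z_i$
and $w_j$ in \eqref{eq:Psi} are nonnegative. As
$\Delta(z)=\det[(z_i-1)^{k-1}]$, the $z$-integral is
\[
\det\Big[\oint\frac{\dd z}{2\pi\ii}\,z^{x_i+i-n}(z-1)^{k-i-1}\Big]_{i,k=1}^n=1,
\]
because the matrix is triangular with unit diagonal. The $w$-integral is $1$
for the same reason.

Now let $(x,y)\notin\mathcal C$. A pair factor stays bounded when one of its
two variables tends to infinity. Without the pair factors,
$\Delta(z)\Delta(w)\Psi$ has degree $x_i-1$ in $z_i$ and degree $-y_j-2$ in
$w_j$. If $y_m\ge0$, the $w_m$-integral vanishes, since the integrand is
$O(w_m^{-2})$ and all its poles lie inside the contour.

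If $x_n\le-1$, the integrand is $O(z_n^{-2})$. Expanding the $z_n$-contour to
infinity leaves only the residues at $z_n=-\alpha w_j/\beta$, for those $j$
with $x_n<y_j$. Regard such a residue as a rational function of $w_j$. The
denominators $\beta z_n+\alpha w_l=\alpha(w_l-w_j)$, $l\ne j$, cancel against
$\Delta(w)$. The remaining poles are among $0$, $1$, $-\beta/\alpha$ and
$-\beta z_i/\alpha$ with $i<n$, all inside the $w_j$-contour. Counting the
numerator $z_nw_j$, the degree is at most
\[
(x_n-1)+(-y_j-2)+2\le-2 .
\]
Hence each residue integrates to zero in $w_j$.
\end{proof}

\section{Joint current distribution}\label{se:joint}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
We average Proposition~\ref{prop:cross} over the initial condition. Here
$y_j=j-1$ and $x_i=-i-k_i$, where the sequence $0\le k_1\le\dots\le k_n$ has
probability $\rho^nb^{k_n}$. All pairs satisfy $x_i<y_j$, so
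\[
\Psi_{x,y}=S\prod_{i=1}^n\frac{z_i^{-k_i}}{(z_i-1)^i},\qquad
S=\frac{\prod_iz_i^{m-n}}{\prod_{i,j}(\beta z_i+\alpha w_j)}
\prod_{j=1}^m\frac{w_j^{n-m}}{(w_j-1)^j},
\]
and $S$ is symmetric in the $z_i$. Sum over $k_1,\dots,k_{n-1}$ in this order,
using
\[
\sum_{k_i=0}^{k_{i+1}}\frac{z_i^{-k_i}}{(z_i-1)^i}
=\frac{z_i}{(z_i-1)^{i+1}}-\frac{z_i^{-k_{i+1}}}{(z_i-1)^{i+1}} .
\]
At each step the second term produces a function symmetric in $z_i,z_{i+1}$
and can be discarded. The last sum, $\sum_{k_n\ge0}(b/z_n)^{k_n}=z_n/(z_n-b)$,
converges uniformly on the contour. We obtain
\[
P_{n,m}(t)=\rho^n\Big\langle\e^{t\Lambda}S
\prod_{i=1}^n\frac{z_i\,p_{n-i}(z_i)}{(z_i-b)(z_i-1)^n}\Big\rangle,
\]
where $p_0=1$ and $p_k(z)=(z-b)(z-1)^{k-1}$ for $k\ge1$. Since $p_k$ is monic
of degree $k$, antisymmetrisation in the $z_i$ replaces $\prod_ip_{n-i}(z_i)$
by $\det[p_{n-i}(z_k)]/n!=\Delta(-z)/n!$. This is \eqref{eq:exact}.
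\end{proof}

\section{Fredholm determinant}\label{se:fred}

From now on $\alpha=\beta=\frac12$ and $m\ge n$. We prove
Proposition~\ref{prop:single} by treating the two species in turn.

\subsection{The plus variables}

Counted with multiplicity, the $n$ variables $z_i$ in \eqref{eq:exact} have
only $n+1$ poles available. A choice of residues is therefore described by the
one pole that is left out.

\begin{lemma}\label{lem:hole}
Let $f$ be holomorphic and nowhere zero on a neighbourhood of a closed disc
$D$. Let $q(z)=\prod_{l=0}^n(z-\xi_l)$, with all $\xi_l$ in the interior of
$D$. Then
\[
\frac1{n!}\oint_{\partial D}\dd^nz\,\Delta(z)\Delta(-z)
\prod_{i=1}^n\frac{f(z_i)}{q(z_i)}
=(-1)^n\prod_{l=0}^nf(\xi_l)
\oint_{\partial D}\frac{\dd u}{2\pi\ii}\,\frac1{f(u)q(u)} .
\]
\end{lemma}

\begin{proof}
By continuity we may take the $\xi_l$ distinct. Because
$\Delta(z)\Delta(-z)=\prod_{i\ne k}(z_i-z_k)$, a residue on the left vanishes
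unless the $z_i$ occupy $n$ different poles, which they can do in $n!$ orders.
Summing over the omitted pole $\xi_l$ gives
\[
\sum_{l=0}^n\prod_{k\ne l}\frac{f(\xi_k)}{\xi_k-\xi_l}
=(-1)^n\prod_{k=0}^nf(\xi_k)\sum_{l=0}^n\frac1{f(\xi_l)q'(\xi_l)},
\]
which is the residue expansion of the right hand side.
\end{proof}

For fixed $w$ with $|w_j|=4$, take
\[
f(z)=z^{m-n+1}\e^{t(z-1)/2}\prod_{j=1}^m\frac2{z+w_j},\qquad
q(z)=(z-b)(z-1)^n,\qquad D=\{|z-1|\le1-a\}.
\]
Since $m\ge n$, the function $f$ is holomorphic in $|z|\le2$, so the
$z$-contours in \eqref{eq:exact} can be shrunk to $\partial D$. It has no zero
in $D$. By Lemma~\ref{lem:hole},
\[
P_{n,m}(t)=\oint_{\partial D}\frac{\dd u}{2\pi\ii}\,
\frac1{u-b}\Big(\frac{1-b}{1-u}\Big)^n
\oint\dd^mw\,\Delta(w)\,\frac{f(1)^nf(b)}{f(u)}
\prod_{j=1}^m\frac{\e^{t(w_j-1)/2}w_j^{n-m}}{(w_j-1)^j}.
\]
Insert the formula for $f$ and take the factor
$(b/u)^{m-n+1}\e^{t(b-u)/2}(1+u)^m(1+b)^{-m}$ out of the $w$-integral. The
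result is \eqref{eq:single}, with $Q(u)$ replaced by
\begin{equation}\label{eq:toeplitz}
\oint\dd^mw\,\Delta(w)\prod_{j=1}^m\frac{g(w_j)}{(w_j-1)^j}
=\det\Big[\oint_{|w|=4}\frac{\dd w}{2\pi\ii}\,g(w)(w-1)^{k-j-1}\Big]_{j,k=1}^m,
\end{equation}
where
\[
g(w)=\e^{t(w-1)/2}\,w^{n-m}\Big(\frac2{1+w}\Big)^nX_u(w,1).
\]

\subsection{The minus variables}

It remains to show that \eqref{eq:toeplitz} equals $Q(u)$ for $\re u>0$. The
poles of $g$ lie inside $\Gamma$. Moreover $g(1)=1$, and $g$ has no zero on or
inside $\gamma$. Splitting the contour $|w|=4$ into $\gamma$ and $\Gamma$
writes the matrix in \eqref{eq:toeplitz} as $T+B$. Here $T$ is the lower
triangular Toeplitz matrix of the Taylor coefficients of $g$ at $1$. So
$\det T=1$, and $T^{-1}$ is the corresponding matrix for $1/g$:
\[
(T^{-1})_{ji}=\oint_\gamma\frac{\dd v}{2\pi\ii}\,\frac{(v-1)^{i-j-1}}{g(v)} .
\]
This integral vanishes for $i>j$, so the sum over $i$ in $T^{-1}B$ may be
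extended to all $i\ge1$. As $|v-1|<|w-1|$ for $v\in\gamma$ and $w\in\Gamma$,
the geometric series gives
\[
(T^{-1}B)_{jk}=\oint_\gamma\frac{\dd v}{2\pi\ii}\,\frac{\phi_k(v)}{(v-1)^j},
\qquad
\phi_k(v)=\oint_\Gamma\frac{\dd w}{2\pi\ii}\,
\frac{g(w)}{g(v)}\,\frac{(w-1)^{k-1}}{w-v}.
\]
Exchanging the two factors of this product, we get
$\det(T+B)=\det(1+\widetilde K)_\gamma$ with
\[
\widetilde K(v,v')=\sum_{k=1}^m\frac{\phi_k(v)}{(v'-1)^k}
=\oint_\Gamma\frac{\dd w}{2\pi\ii}\,\frac{g(w)}{g(v)}\,
\frac1{(w-v)(w-v')}\Big[\Big(\frac{w-1}{v'-1}\Big)^m-1\Big].
\]
The term $-1$ in the bracket can be dropped. Indeed, both parts of
$\widetilde K$ are holomorphic in $v$ inside $\gamma$, and the part coming
from $-1$ is also holomorphic in $v'$. In a product
$\prod_i\widetilde K(v_i,v_{\sigma(i)})$ of the Fredholm series, each variable
occurs exactly once as a second argument. Any term containing that part is
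therefore holomorphic in one of the variables, and integrates to zero.

In the remaining products we may replace $(v'-1)^{-m}$ by $(v-1)^{-m}$. Since
$g(w)(w-1)^m$ is a constant multiple of $\Phi(w)(w+u)/(w+b)$, the resulting
kernel is $K_u$. This proves Proposition~\ref{prop:single}.\qed

\section{Asymptotics: preparations}\label{se:prep}

Assume \eqref{eq:scale}, and let $t$ be large. The letters $c,C$ denote
positive constants independent of $t$. In terms of $b$,
\[
j_+=\tfrac1{16}(1-b)(2+b)^2,\qquad j_-=\tfrac1{16}(1+b)(2-b)^2 .
\]
Thus $j_--j_+=b^3/8$, so $m>n$ and Proposition~\ref{prop:single} applies.

\subsection{Scaling limit}

The logarithmic derivative of $\Phi$ is
\[
L(w)=\frac t2-\frac m{w(1-w)}+\frac n{w(1+w)}=t\,\ell(w)+E(w),
\]
where $\ell$ is obtained by replacing $(t,n,m)$ with $(1,j_+,j_-)$. Explicitly,
\begin{equation}\label{eq:ell}
\ell(w)=-\frac{(w-a)^2(w+b)}{2w(1-w^2)},\qquad
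E(w)=\frac{n-j_+t}{w(1+w)}-\frac{m-j_-t}{w(1-w)} .
\end{equation}
There is a double saddle point at $a$ and a simple one at $-b$. Both $E$ and
$E'$ are $O(t^{1/2})$, uniformly on any set at positive distance from
$0,\pm1$. Put
\[
\lambda=\Big(\frac{6t}{4-b^2}\Big)^{1/3},\qquad
\kappa=\Big(\frac{9bt}{8(1-b^2)}\Big)^{1/2}.
\]
Substitution of \eqref{eq:scale} shows that the two scaling variables measure
$L$ at the two saddle points:
\begin{equation}\label{eq:modes}
\begin{aligned}
E(a)=L(a)&=\frac t2+\frac{4[(2-b)n-(2+b)m]}{b(4-b^2)}
=\frac{4c_2s_2t^{1/3}}{b(4-b^2)}+O(1)=\lambda s_2+O(1),\\
E(-b)=L(-b)&=\frac t2+\frac{(1-b)m-(1+b)n}{b(1-b^2)}
=\frac{\cg\sg t^{1/2}}{2b(1-b^2)}+O(1)=\kappa\sg+O(1).
\end{aligned}
\end{equation}
By \eqref{eq:ell} and \eqref{eq:modes}, for bounded $W,U\in\mathbb C$,
\[
\lambda^{-1}L(a+W/\lambda)=s_2-W^2+O(t^{-1/6}),\qquad
\kappa^{-1}L(-b-U/\kappa)=\sg-U+O(t^{-1/2}).
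\]
Integrating, we find that uniformly on bounded sets
\begin{equation}\label{eq:local}
\frac{\Phi(a+W/\lambda)}{\Phi(a)}\to\e^{-W^3/3+s_2W},\qquad
\frac{\Phi(-b-U/\kappa)}{\Phi(-b)}\to\e^{U^2/2-\sg U}.
\end{equation}

\subsection{The two contributions}

Shrink the circle in \eqref{eq:single} to radius $r=\rho-1/\kappa$. This
crosses the simple pole at $u=b$, and gives
\begin{equation}\label{eq:split}
P_{n,m}(t)=\mathcal I_1-\mathcal I_2,\qquad
\mathcal I_1=Q(b),\qquad
\mathcal I_2=-\oint_{|u-1|=r}\frac{\dd u}{2\pi\ii}\,
\frac b{u(u-b)}\,\frac{\Phi(-u)}{\Phi(-b)}\,Q(u).
\end{equation}
Theorem~\ref{th:main} is an immediate consequence of the next statement.

\begin{theorem}\label{th:two}
Under the scaling \eqref{eq:scale}, as $t\to\infty$,
\begin{subequations}
\begin{align}
Q(u)&\to F_2(s_2)\quad\text{uniformly for }|u-1|\le\rho,\label{eq:lim1}\\
\mathcal I_2&\to[1-F_G(\sg)]\,F_2(s_2).\label{eq:lim2}
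\end{align}
\end{subequations}
In particular $\mathcal I_1\to F_2(s_2)$.
\end{theorem}

\section{Limit of $Q$: proof of \eqref{eq:lim1}}\label{se:I1}

Let $\omega=\e^{2\pi\ii/3}$. We use two polygonal contours, both oriented
upwards:
\[
\mathcal W:\ \infty\bar\omega\to0\to\infty\omega,\qquad
\mathcal V:\ \infty\e^{-\pi\ii/3}\to\e^{-\pi\ii/3}\to\e^{\pi\ii/3}
\to\infty\e^{\pi\ii/3}.
\]
Note that $\re W\le0$ on $\mathcal W$ and $\re V\ge\frac12$ on $\mathcal V$.

\subsection{Steepest descent}

All four rays lie on the line $\omega\mathbb R$ or its complex conjugate, so
one computation controls them all.

\begin{lemma}\label{lem:descent}
For large $t$, $W\in\mathcal W$ and $V\in\mathcal V$,
\[
\Big|\frac{\Phi(a+W/\lambda)}{\Phi(a)}\Big|\le C\e^{-|W|},\qquad
\Big|\frac{\Phi(a)}{\Phi(a+V/\lambda)}\Big|\le C\e^{-|V|}.
\]
\end{lemma}

\begin{proof}
Let $w=a+\tau\omega$ with $\tau\in\mathbb R$, and put $\mu=\min(|\tau|,1)$.
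From \eqref{eq:ell} and $\omega^3=1$,
\[
\re\big(\omega\ell(w)\big)=-\frac{\tau^2p(\tau)}{2|w(1-w^2)|^2},
\qquad p(\tau)=\re\big[(\bar w+b)\,w\,(1-w^2)\big].
\]
We have $(\bar w+b)w=3a^2+\tau^2+a\tau(3\omega+\bar\omega)$ and
$1-w^2=1-a^2-2a\tau\omega-\tau^2\bar\omega$. Multiplying out,
\[
p(\tau)=\big[\tau^2-a(2-5a^2)\tau+3a^2(1-a^2)\big]
+\tfrac12\tau^2\big[\tau^2-3a\tau+3a^2\big].
\]
For $0<a<\frac12$ both brackets have negative discriminant, so $p>0$ on
$\mathbb R$. Also $\re(\omega\ell(w))\to-\frac14$ as $|\tau|\to\infty$. Hence
$\re(\omega\ell(w))\le-c\mu^2$. By \eqref{eq:modes} and the bounds on $E$ and
$E'$, we have $|E(w)|\le C(t^{1/3}+t^{1/2}\mu)$. Therefore
\[
\frac{\dd}{\dd\tau}\log|\Phi(a+\tau\omega)|=\re\big(\omega L(w)\big)
\le-ct\mu^2+C\big(t^{1/3}+t^{1/2}\mu\big).
\]
For a sufficiently large constant $M$ and all large $t$, the right hand side
is at most $-\lambda$ whenever $|\tau|\ge M/\lambda$. The bounds for
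$|W|,|V|\le M$ follow from \eqref{eq:local}. Integrating in $\tau$ in both
directions, and using $|\Phi(\bar w)|=|\Phi(w)|$, extends them to the four
rays.
\end{proof}

\subsection{Convergence of the determinant}

Let $u$, possibly depending on $t$, satisfy $|u-1|\le\rho$. In \eqref{eq:K},
open $\Gamma$ out to $a+\mathcal W/\lambda$. The kernel is then holomorphic
for $\re v,\re v'>a$, apart from a pole at $v=1$. So in each term of the
Fredholm series we can open $\gamma$ out to $a+\mathcal V/\lambda$, traversed
downwards. No pole is crossed in either step, and the factor $\e^{t(w-v)/2}$
removes the arcs at infinity. Reversing the orientation gives
\[
Q(u)=\det(1-\bar K_t)_{\mathcal V},\qquad
\bar K_t(V,V')=\int_{\mathcal W}\frac{\dd W}{2\pi\ii}\,
\frac{\Phi(w)}{\Phi(v)}\,\frac{X_u(w,v)}{(W-V)(W-V')},
\]
where $w=a+W/\lambda$ and $v=a+V/\lambda$. On these contours $|w+b|\ge a$ and
$|v+u|\ge a$, so
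\begin{equation}\label{eq:decouple}
|X_u(w,v)-1|=\Big|\frac{(v-w)(u-b)}{(w+b)(v+u)}\Big|
\le\frac{2|V-W|}{a^2\lambda}.
\end{equation}
This inequality is the decoupling of the two modes.

By Lemma~\ref{lem:descent} and \eqref{eq:decouple}, the integrand of
$\bar K_t$ is bounded by $C\e^{-(|V|+|W|)/2}$. Hence
$|\bar K_t(V,V')|\le C\e^{-|V|/2}$, and by \eqref{eq:local} and dominated
convergence
\[
\bar K_t(V,V')\to\bar K(V,V')=\int_{\mathcal W}\frac{\dd W}{2\pi\ii}\,
\frac{\e^{V^3/3-s_2V-W^3/3+s_2W}}{(W-V)(W-V')} .
\]
Hadamard's inequality bounds the $k\times k$ determinant in the Fredholm
series by $k^{k/2}C^k\prod_i\e^{-|V_i|/2}$. A second use of dominated
convergence gives $Q(u)\to\det(1-\bar K)_{\mathcal V}$. The convergence is
uniform, because $u$ was allowed to depend on $t$.

To identify the limit, insert
\[
\frac1{(W-V)(W-V')}=\int_0^\infty\!\!\int_0^\infty
\e^{-y(V-W)-x(V'-W)}\,\dd x\,\dd y
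\]
and integrate over $W$. This yields
\[
\bar K(V,V')=\int_0^\infty\psi(V,x)\,\e^{-xV'}\dd x,\qquad
\psi(V,x)=\int_0^\infty\e^{V^3/3-(s_2+y)V}\Ai(s_2+x+y)\,\dd y .
\]
Composing the two factors in the opposite order gives
\[
\int_{\mathcal V}\frac{\dd V}{2\pi\ii}\,\e^{-xV}\psi(V,x')
=K_{\Ai}(s_2+x,s_2+x'),\qquad x,x'>0 .
\]
All these integrals converge absolutely, by the cubic exponentials and
$\re V\ge\frac12$, $\re W\le0$. Thus $\det(1-\bar K)_{\mathcal V}=F_2(s_2)$,
which proves \eqref{eq:lim1}.\qed

\section{Limit of $\mathcal I_2$: proof of \eqref{eq:lim2}}\label{se:I2}

Parametrise the circle in \eqref{eq:split} by $u=1-r\e^{\ii\theta}$, with
$\theta=y/(\kappa r)\in[-\pi,\pi]$, and set
\[
U=\kappa(u-b)=1+\kappa r(1-\e^{\ii\theta}).
\]
Then $|U|\ge1$, $|u|\ge b$, and
\begin{equation}\label{eq:I2}
\mathcal I_2=\int_{-\pi\kappa r}^{\pi\kappa r}\frac{\dd y}{2\pi}\,
\frac{b\,\e^{\ii\theta}}{u\,U}\,\frac{\Phi(-u)}{\Phi(-b)}\,Q(u).
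\end{equation}

We first bound the integrand. On the circle,
\[
|\Phi(-u)|=r^{-n}\e^{-tx/2}\,|1+u|^m\,|u|^{-(m-n)},\qquad x=\re u\ge b,
\]
with $|1+u|^2=r^2+4x$ and $|u|^2=r^2-1+2x$. The last factor decreases with
$x$, so
\[
\frac{\dd}{\dd x}\log|\Phi(-u)|\le-\frac t2+\frac{2m}{(1+b)^2}\le-ct
\]
for large $t$, because
$2j_-/(1+b)^2=(2-b)^2/(8(1+b))<\frac12$. The minimum of $x$ is attained at
$\theta=0$, where $U=1$ and $\Phi(-u)/\Phi(-b)$ is bounded by
\eqref{eq:local}. Elsewhere $x$ exceeds this minimum by
$r(1-\cos\theta)\ge cy^2/t$. Since $Q$ is bounded by \eqref{eq:lim1}, the
integrand in \eqref{eq:I2} is bounded by $C\e^{-cy^2}$.

For fixed $y$ we have $\theta\to0$, $u\to b$ and $U\to1-\ii y$. By
\eqref{eq:local}, \eqref{eq:lim1} and dominated convergence,
\[
\lim_{t\to\infty}\mathcal I_2
=F_2(s_2)\int_{1-\ii\infty}^{1+\ii\infty}\frac{\dd U}{2\pi\ii}\,
\frac{\e^{U^2/2-\sg U}}U
=F_2(s_2)\int_{\sg}^\infty\frac{\e^{-s^2/2}}{\sqrt{2\pi}}\,\dd s ,
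\]
where the last step uses $\e^{-\sg U}/U=\int_{\sg}^\infty\e^{-sU}\dd s$. This
proves \eqref{eq:lim2}. Finally, \eqref{eq:split} gives
\[
\lim_{t\to\infty}P_{n,m}(t)=F_2(s_2)-[1-F_G(\sg)]F_2(s_2)=F_2(s_2)F_G(\sg),
\]
and Theorem~\ref{th:main} is proved.\qed

\end{document}
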